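\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the Koml\'os theorem\\ for dual Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_{\Phi^*}$ be the dual of a $\Delta_2$-Orlicz space. Delbaen and Owari
proved that a norm bounded sequence in $L_{\Phi^*}$ which converges in
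probability has a subsequence all of whose subsequences have order convergent
Ces\`aro means. They deduced that Mackey lower semicontinuity and continuity of
convex functions can be tested by convergence in probability on order
intervals. We give a short proof of these results. It needs no splitting of the
sequence, and rests on the fact that the mean of $N$ nonnegative numbers is at
most the largest divided by $N$ plus the second largest. A further argument
removes the assumption of convergence in probability, which answers a question
of the same authors.
\end{abstract}

\section{Introduction}

\noindent\textbf{Notation.} Throughout, $(\Omega,\mathcal F,\PP)$ is an
arbitrary probability space, $\E$ is the expectation, and $L_0$ is the space of
finite random variables with the topology $\tau_{L_0}$ of convergence in $\PP$.
We write $a\wedge b=\min(a,b)$. The \textbf{Ces\`aro means} of a sequence
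$(\xi_i)_i$ are the averages $\frac1N\sum_{i\le N}\xi_i$, $N\ge1$.

\medskip
A proper convex function on a dual Banach space has a representation through
the predual exactly when it is weak* lower semicontinuous (lsc). On $L_\infty$
this can be checked along dominated sequences converging in $\PP$, a fact which
is basic to the theory of risk measures. This note concerns its counterpart for
Orlicz spaces.

Let $\Phi:\R\to\R$ be a \textbf{Young function}: even and convex, with
$\Phi(0)=0$ and $\Phi(x)/x\to\infty$ as $x\to\infty$. Its conjugate
$\Phi^*(y):=\sup_x(xy-\Phi(x))$ has the same properties. The \textbf{Orlicz
space} $L_\Phi:=\bigcup_{\lambda>0}\lambda\B_\Phi$ is the Banach lattice with
unit ball $\B_\Phi:=\{\xi\in L_0:\E[\Phi(\xi)]\le1\}$, and likewise for
$\Phi^*$. Both spaces lie between $L_\infty$ and $L_1$. Their balls are
uniformly integrable, and closed in $L_0$ by Fatou's lemma. With the convention
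$\Phi^*(\infty)=\infty$, the function $\Phi^*$ commutes with suprema of
nonnegative numbers, and every measurable $\zeta:\Omega\to[0,\infty]$ with
$\E[\Phi^*(\zeta)]<\infty$ belongs to $L_{\Phi^*}$.

\emph{Our standing assumption is $\Phi\in\Delta_2$, that is,
$\limsup_{x\to\infty}\Phi(2x)/\Phi(x)<\infty$.} Then $L_{\Phi^*}$ is, up to an
equivalent norm, the dual of $L_\Phi$ under the pairing $\E[\xi\eta]$ (see
\cite{RR}). It carries the weak* topology $\sigma(L_{\Phi^*},L_\Phi)$ and the
Mackey topology $\tau(L_{\Phi^*},L_\Phi)$, the latter being that of uniform
convergence on weakly compact absolutely convex subsets of $L_\Phi$.

A sequence $(\xi_n)_n$ \textbf{converges in order} to $\xi$ if $\xi_n\to\xi$
a.s.\ and $\sup_n|\xi_n|\in L_{\Phi^*}$. A set $C\subset L_{\Phi^*}$ is
\textbf{order closed} if it is stable under such limits. By passing to a.s.\
convergent subsequences, this is the same as saying that $C$ meets each
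\textbf{order interval} $[-\zeta,\zeta]:=\{\xi:|\xi|\le\zeta\}$,
$0\le\zeta\in L_{\Phi^*}$, in a closed subset of $L_0$.

The main result of Delbaen and Owari \cite{DO} is a Koml\'os-type theorem with
order convergence in $L_{\Phi^*}$ (Theorem~\ref{thm:cesaro} and
Corollary~\ref{cor:forward} below). It implies that order closed convex sets
are weak* closed, a problem that goes back to \cite{BF}, and it gives the
corresponding criteria for convex functions
(Theorems~\ref{thm:closed}--\ref{thm:cont}). We prove all of these statements
in their original generality. The key is that for any numbers $a_i\ge0$,
\begin{equation}\label{eq:key}
  \frac{a_1+\dots+a_N}{N}\ \le\ \sup_i\frac{a_i}{i}+\sup_{i<j}(a_i\wedge a_j),
  \qquad N\ge1.
\end{equation}
Indeed, let $a_m$ be a largest among $a_1,\dots,a_N$. Then $a_m/N\le a_m/m$,
and each of the other terms is $a_i=a_i\wedge a_m$. For random variables, the
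first supremum is controlled by the $\Delta_2$-condition, and the second by
dominated convergence along a subsequence. The whole proof of the Koml\'os-type
theorem consists of \eqref{eq:key}, the scalar Lemma~\ref{lem:growth} and these
two estimates.

Earlier proofs decompose each function and treat the two pieces by different
means. The proof in \cite{DO} first obtains an upper $q$-estimate for disjoint
elements of $L_{\Phi^*}$, by renorming and duality. It then uses Koml\'os's
theorem, the Kadec--Pe\l czy\'nski splitting into a disjoint and a uniformly
integrable part, and a domination result for each part. Gao, Leung and Xanthos
\cite[Th.~3.4]{GLX} reach the closedness theorem by truncation and two
applications of Mazur's theorem, one for the absolute weak topology and one in
the Orlicz heart. Their argument gives convex combinations rather than Ces\`aro
means; on the other hand, for bounded convex sets it needs no
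$\Delta_2$-condition. It is extended to Banach lattices with a splitting
property in \cite{TL}. Our proof of Theorem~\ref{thm:cesaro} uses no
decomposition, no Banach space duality, and no form of Koml\'os's theorem.

Several ingredients come from earlier work. For disjoint sequences the last term
of \eqref{eq:key} vanishes, and what remains is the computation in
\cite[Cor.~3.2]{DO}. Choosing a subsequence with small pairwise minima is the
usual first step in making a sequence disjoint (e.g.\ \cite[Th.~3.2]{DOT}); the
point of \eqref{eq:key} is that no further step is needed. Estimating
$\E[\Phi^*(\cdot)]$ of a supremum by a sum is a device used in
\cite[Lemma~3.8]{DO}, with reference to \cite{Now}, and in \cite{GLX}. The
passage from sequences to closed sets follows \cite{DO}.

Delbaen and Owari ask whether Theorem~\ref{thm:cesaro} holds without
convergence in $\PP$. Tantrawan, Leung and Gao \cite[Prop.~3.3 and Sect.~4]{TLG}
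proved that it does for reflexive Orlicz spaces on $[0,1]$, using martingale
inequalities and Ramsey theory, and left the non-reflexive case open.
Theorem~\ref{thm:full} gives a positive answer for every $\Phi\in\Delta_2$. This
supplement and the Appendix are not used in the other proofs.

\section{Mackey Topology and Convergence in Probability}

We record two standard facts (cf.\ \cite[Sect.~2]{DO}) for use in
Section~\ref{sec:closed}. Recall the Dunford--Pettis theorem: a subset of $L_1$
is uniformly integrable if and only if it is relatively weakly compact, or
equivalently relatively weakly sequentially compact.

\begin{lemma}\label{lem:mackey}
If $\xi_n\to\xi$ in $\PP$ and $\sup_n|\xi_n|\in L_{\Phi^*}$, then $\xi_n\to\xi$
in $\tau(L_{\Phi^*},L_\Phi)$.
\end{lemma}

\begin{proof}
Put $\zeta:=1+\sup_n|\xi_n-\xi|\in L_{\Phi^*}$ and let $K\subset L_\Phi$ be
weakly compact. Multiplication by $\zeta$ is weakly continuous from $L_\Phi$ to
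$L_1$, so $K\zeta$ is uniformly integrable. For $\varepsilon>0$,
\[
  \sup_{\eta\in K}\bigl|\E[\eta(\xi_n-\xi)]\bigr|
  \le\varepsilon\sup_{\eta\in K}\E[|\eta\zeta|]
  +\sup_{\eta\in K}\E\bigl[|\eta\zeta|\mathbf 1_{\{|\xi_n-\xi|>\varepsilon\}}\bigr].
\]
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:KS}
Let $C\subset L_{\Phi^*}$ be convex. If $C\cap\lambda\B_{\Phi^*}$ is closed in
$L_0$ for all $\lambda>0$, then $C$ is $\sigma(L_{\Phi^*},L_\Phi)$-closed.
\end{proposition}

\begin{proof}
Each $C\cap\lambda\B_{\Phi^*}$ is convex and norm closed in $L_1$, hence
$\sigma(L_1,L_\infty)$-closed. It is then $\sigma(L_{\Phi^*},L_\Phi)$-closed,
because $L_\infty\subset L_\Phi$. Every closed ball for the dual norm lies in
some $\lambda\B_{\Phi^*}$, so its intersection with $C$ is weak* closed. By the
Krein--\v Smulian theorem, a convex set with this property is weak* closed.
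\end{proof}

\section{Koml\'os-Type Theorems}

In this section the $\Delta_2$-condition enters only through the next
inequality. It is a form of the classical duality between the $\Delta_2$- and
$\nabla_2$-conditions (cf.\ \cite[Ch.~II]{RR}).

\begin{lemma}\label{lem:growth}
There is $q\in(1,2]$ such that
\begin{equation}\label{eq:growth}
  \Phi^*(y/s)\le1+s^{-q}\,\Phi^*(y)\qquad\text{for all }y\in\R,\ s\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $h:=1+\Phi$. As $\Phi\in\Delta_2$, there is $p\ge2$ with
$\Phi(2x)\le p\,h(x)$ for all $x$. For $0\le t\le1$, convexity gives
\[
  h((1+t)x)\le h(x)+t\,\Phi(2x)\le(1+pt)h(x)\le(1+t)^ph(x).
\]
By iteration, $h(\lambda x)\le\lambda^ph(x)$ for all $\lambda\ge1$. Hence
$\lambda xy\le\lambda^p(1+\Phi(x))+\Phi^*(y)$ by Young's inequality, that is,
\[
  xy/\lambda^{p-1}-\Phi(x)\le1+\lambda^{-p}\Phi^*(y).
\]
Take the supremum over $x$, and put $s=\lambda^{p-1}$ and $q=p/(p-1)$.
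\end{proof}

\begin{theorem}[{\cite[Th.~3.6]{DO}}]\label{thm:cesaro}
Let $(\xi_n)_n$ be norm bounded in $L_{\Phi^*}$, and suppose that
$\xi_n\to\xi\in L_{\Phi^*}$ in $\PP$. Then $(\xi_n)_n$ has a subsequence all of
whose subsequences have Ces\`aro means converging in order to $\xi$.
\end{theorem}

\begin{proof}
After subtracting $\xi$, scaling and passing to a subsequence, we may assume
that $\xi_n\to0$ a.s.\ and $\E[\Phi^*(\xi_n)]\le1$. For fixed $m$ we have
$\E[\Phi^*(|\xi_m|\wedge|\xi_n|)]\to0$ as $n\to\infty$, by dominated
convergence with majorant $\Phi^*(\xi_m)$. So we can choose $n_1<n_2<\cdots$
successively such that
\[
  \sum_{j<k}\E\bigl[\Phi^*(|\xi_{n_j}|\wedge|\xi_{n_k}|)\bigr]\le2^{-k}
  \qquad\text{for each }k.
\]
Let $(\zeta_i)_i$ be any subsequence of $(\xi_{n_k})_k$. Its Ces\`aro means tend
to $0$ a.s., because $\zeta_i$ does. By \eqref{eq:key} their absolute values are
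at most $u+v$, where
\[
  u:=\sup_i\frac{|\zeta_i|}{i},\qquad v:=\sup_{i<j}(|\zeta_i|\wedge|\zeta_j|).
\]
By \eqref{eq:growth},
$\Phi^*(u)=\sup_i\Phi^*(\zeta_i/i)\le1+\sum_ii^{-q}\Phi^*(\zeta_i)$. Together
with the choice of $(n_k)_k$, this gives
\[
  \E[\Phi^*(u)]\le1+\sum_ii^{-q}<\infty,\qquad
  \E[\Phi^*(v)]\le\sum_{i<j}\E\bigl[\Phi^*(|\zeta_i|\wedge|\zeta_j|)\bigr]\le1.
\]
Thus $u+v\in L_{\Phi^*}$.
\end{proof}

\begin{corollary}[{\cite[Cor.~3.10]{DO}}]\label{cor:forward}
For every norm bounded sequence $(\xi_n)_n$ in $L_{\Phi^*}$ there are
$\bar\xi_n\in\conv(\xi_k;k\ge n)$ converging in order to some
$\xi\in L_{\Phi^*}$.
\end{corollary}

\begin{proof}
The sequence is uniformly integrable, so a subsequence converges weakly in $L_1$
to some $\xi$. Convex sets have the same weak and norm closures, so there are
$\eta_n\in\conv(\xi_k;k\ge n)$ with $\eta_n\to\xi$ in $L_1$. The $\eta_n$, and
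hence $\xi$, lie in one closed ball of $L_{\Phi^*}$. By
Theorem~\ref{thm:cesaro}, the Ces\`aro means $m_N$ of some subsequence
$(\eta_{n_k})_k$ converge in order to $\xi$. The same is then true of
\[
  \bar\xi_N:=2m_{2N}-m_N=\frac1N\sum_{N<k\le2N}\eta_{n_k}\in\conv(\xi_k;k\ge N).
  \qedhere
\]
\end{proof}

We now remove the assumption of convergence in $\PP$ from
Theorem~\ref{thm:cesaro}. The result strengthens \cite[Th.~3.7]{DO}, where only
a subsequence of the Ces\`aro means is shown to converge in order.

\begin{theorem}\label{thm:full}
For every norm bounded sequence $(\xi_n)_n$ in $L_{\Phi^*}$ there are
$\xi\in L_{\Phi^*}$ and a subsequence all of whose subsequences have Ces\`aro
means converging to $\xi$ in order, and hence in $\tau(L_{\Phi^*},L_\Phi)$.
\end{theorem}

The proof replaces the weights $i$ in the definition of $u$ by random weights,
and so reduces the problem to $L_q$. This is a version of a familiar way to
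bound maximal operators on Orlicz spaces, by comparing a root of the Young
function with a convex function (see \cite[Ch.~1]{KK}). The $L_q$ statement is
known, at least on $[0,1]$ \cite{TLG}. The Appendix contains a direct proof.

\begin{lemma}\label{lem:Lq}
Let $1<q\le2$. Every bounded sequence of nonnegative functions in $L_q$ has a
subsequence all of whose subsequences $(\theta_i)_i$ satisfy
$\sup_N\frac1N\sum_{i\le N}\theta_i\in L_q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
We may assume $\E[\Phi^*(\xi_n)]\le1$. Koml\'os's theorem \cite{Kom} says that
an $L_1$-bounded sequence has a subsequence all of whose subsequences have
Ces\`aro means converging a.s.\ to one and the same $\xi\in L_1$. Pass to such a
subsequence. With $q$ as in \eqref{eq:growth}, the functions
$\Phi^*(\xi_n)^{1/q}$ are bounded in $L_q$, so we may pass to a further
subsequence given by Lemma~\ref{lem:Lq}. For any subsequence $(\zeta_i)_i$ of
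the resulting sequence, put $\theta_i:=\Phi^*(\zeta_i)^{1/q}$ and
\[
  w:=1+\sup_N\frac1N\sum_{i\le N}\theta_i\in L_q,\qquad
  s_i:=1+\frac{\theta_i}{w},\qquad
  u:=\sup_i\frac{|\zeta_i|}{s_i}.
\]
By \eqref{eq:growth}, $\Phi^*(u)\le1+\sup_i(\theta_i/s_i)^q\le1+w^q$, so
$u\in L_{\Phi^*}$. Moreover,
\[
  \frac1N\sum_{i\le N}|\zeta_i|\le\frac uN\sum_{i\le N}s_i\le2u
  \qquad\text{for all }N.
\]
Hence $|\xi|\le2u$, and the Ces\`aro means converge in order to $\xi$.
Lemma~\ref{lem:mackey} gives the Mackey convergence.
\end{proof}

\begin{remark}
In the terminology of \cite{TLG}, Theorem~\ref{thm:full} says that $L_{\Phi^*}$
has the hereditary order Banach--Saks property. On $[0,1]$ the order
Banach--Saks property of $L_{\Phi^*}$ forces $\Phi\in\Delta_2$
\cite[Th.~3.1 and Prop.~3.2]{TLG}, so the two conditions are equivalent. It is
asked in \cite[Sect.~3]{TLG} whether the property implies reflexivity. The
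example $\Phi^*(y)=e^{|y|}-1-|y|$ shows that it does not.
\end{remark}

\section{Closed Convex Sets and Convex Functions}\label{sec:closed}

Of the preceding section, only Theorem~\ref{thm:cesaro} is needed here.

\begin{theorem}[{\cite[Th.~4.1]{DO}}]\label{thm:closed}
For convex sets $C\subset L_{\Phi^*}$, order closedness and
$\sigma(L_{\Phi^*},L_\Phi)$-closedness are equivalent.
\end{theorem}

\begin{proof}
Weak* closed sets are order closed, by dominated convergence. Conversely, let
$C$ be convex and order closed, and let $\xi_n\in C\cap\lambda\B_{\Phi^*}$
converge in $\PP$ to $\xi$. Then $\xi\in\lambda\B_{\Phi^*}$. By
Theorem~\ref{thm:cesaro}, the Ces\`aro means of a subsequence converge in order
to $\xi$. They lie in $C$, so $\xi\in C$. Now apply Proposition~\ref{prop:KS}.
\end{proof}

For $f:L_{\Phi^*}\to\R\cup\{+\infty\}$ and $\eta\in L_\Phi$, write
$f^*(\eta):=\sup_{\xi\in L_{\Phi^*}}(\E[\eta\xi]-f(\xi))$.

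\begin{theorem}[{\cite[Th.~4.4]{DO}}]\label{thm:lsc}
Let $f$ be proper and convex on $L_{\Phi^*}$. Each of the following conditions
implies the others:
\begin{enumerate}
\item $f$ is $\sigma(L_{\Phi^*},L_\Phi)$-lsc; equivalently, $f$ is
  $\tau(L_{\Phi^*},L_\Phi)$-lsc; equivalently,
  $f(\xi)=\sup_{\eta\in L_\Phi}(\E[\eta\xi]-f^*(\eta))$ for all $\xi$;
\item $f$ is sequentially $\tau(L_{\Phi^*},L_\Phi)$-lsc;
\item the restrictions of $f$ to order intervals are $\tau_{L_0}$-lsc, that is,
  $f(\xi)\le\liminf_nf(\xi_n)$ whenever $\xi_n\to\xi$ in order.
\end{enumerate}
\end{theorem}

\begin{proof}
The three forms of (1) agree by the Hahn--Banach and Fenchel--Moreau theorems,
and they imply (2). Lemma~\ref{lem:mackey} gives (2)~$\Rightarrow$~(3). Under
(3) the convex sets $\{f\le c\}$, $c\in\R$, are order closed, so
Theorem~\ref{thm:closed} gives (1).
\end{proof}

In \cite{DO} the continuity criterion is derived from Moreau's theorem and a
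description of the weakly compact subsets of $L_\Phi$. Both can be avoided by
applying Theorem~\ref{thm:closed} a second time, to kernels of linear forms.

\begin{theorem}[{\cite[Th.~4.5]{DO}}]\label{thm:cont}
Let $f:L_{\Phi^*}\to\R$ be convex. Each of the following conditions implies the
others:
\begin{enumerate}
\item $f$ is $\tau(L_{\Phi^*},L_\Phi)$-continuous;
\item $f$ is sequentially $\tau(L_{\Phi^*},L_\Phi)$-continuous;
\item the restrictions of $f$ to the balls $\lambda\B_{\Phi^*}$ are
  sequentially $\tau(L_{\Phi^*},L_\Phi)$-continuous;
\item the restrictions of $f$ to order intervals are sequentially
  $\tau(L_{\Phi^*},L_\Phi)$-continuous;
\item the restrictions of $f$ to order intervals are $\tau_{L_0}$-continuous,
  that is, $f(\xi_n)\to f(\xi)$ whenever $\xi_n\to\xi$ in order.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1)~$\Rightarrow$~(2)~$\Rightarrow$~(3)~$\Rightarrow$~(4) are
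immediate, and Lemma~\ref{lem:mackey} gives (4)~$\Rightarrow$~(5). Assume (5),
fix $\xi_0\in L_{\Phi^*}$ and $\varepsilon>0$, and let
\[
  V:=\bigl\{\xi:\ \max\bigl(f(\xi_0+\xi),f(\xi_0-\xi)\bigr)\le f(\xi_0)+\varepsilon\bigr\}.
\]
By convexity, $|f(\xi_0+\xi)-f(\xi_0)|\le\varepsilon$ for $\xi\in V$. So it
suffices to show that $V$ is a Mackey neighbourhood of $0$.

The set $V$ is absolutely convex and order closed, hence weak* closed by
Theorem~\ref{thm:closed}. By (5), every sequence converging in order to $0$ is
eventually in $V$; in particular $V$ is absorbing. Let $K$ be the set of
\emph{all} linear forms $\ell$ on $L_{\Phi^*}$ with $|\ell|\le1$ on $V$. It is
absolutely convex, and compact for pointwise convergence by Tychonoff's theorem.

Let $\ell\in K$ and $\xi_n\to0$ in order. For every $t>0$ we eventually have
$t\xi_n\in V$, so $\ell(\xi_n)\to0$. Thus $\ker\ell$ is order closed, hence
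weak* closed by Theorem~\ref{thm:closed}, which means that $\ell$ is given by an
element of $L_\Phi$. Therefore $K$ is the polar of $V$ in $L_\Phi$, and it is
weakly compact. By the bipolar theorem $V$ is the polar of $K$, and so a Mackey
neighbourhood of $0$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:Lq}]
We use the selection argument of Banach and Saks \cite{BS}, applied to all finite
subsums. Let $(\eta_n)_n$ be the given sequence. After scaling and passing to a
subsequence, we may assume by reflexivity that $\eta_n=\eta+d_n$, where
$\eta\in L_q$, $\|d_n\|_q\le1$ and $d_n\to0$ weakly in $L_q$.

The derivative $g(a):=q|a|^{q-1}\operatorname{sgn}a$ of $|a|^q$ satisfies
$|g(a+b)-g(a)|\le4|b|^{q-1}$. If $a$ and $a+b$ have the same sign, this follows
from the subadditivity of $t\mapsto t^{q-1}$; otherwise it follows from
$|a|,|a+b|\le|b|$. By convexity,
\[
  |a+b|^q\le|a|^q+g(a+b)\,b\le|a|^q+g(a)\,b+4|b|^q.
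\]
Suppose that $n_1<\dots<n_{k-1}$ have been chosen, and write
$S_F:=\sum_{j\in F}d_{n_j}$. The finitely many functions $g(S_F)$,
$F\subset\{1,\dots,k-1\}$, lie in $L_{q/(q-1)}$. So there is $n_k>n_{k-1}$ with
$\E[g(S_F)d_{n_k}]\le1$ for all these $F$. The last display then gives
$\E[|S_{F\cup\{k\}}|^q]\le\E[|S_F|^q]+5$. By induction,
$\E[|S_F|^q]\le5\,\#F$ for every finite set $F$ of positive integers.

Let $m_N$ be the Ces\`aro means of any subsequence of $(\eta_{n_k})_k$. We have
shown that $\|m_N-\eta\|_q\le5^{1/q}N^{1/q-1}$, which is summable along
$N=2^l$. Since $\eta_n\ge0$, we also have $m_N\le2m_{2^l}$ for
$2^{l-1}<N\le2^l$. Hence
\[
  \sup_Nm_N\le2|\eta|+2\sum_{l\ge0}|m_{2^l}-\eta|\in L_q.\qedhere
\]
\end{proof}

\end{document}
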